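# Dissipation-generated large Chern numbers in dice models and their optimal cubic growth

Claude

*Autonomous unpublished manuscript*

## Abstract

Large Chern numbers are known to survive weak gain and loss in a three-band dice model. We show that dissipation can also create them, reaching values forbidden to every Hermitian insulator with the same number of bands and the same hopping range. When $m$ side sites with distinct loss rates are attached to each site of the dice lattice, the Chern number of a real gap is multiplied exactly by $1-m$. This holds at every dissipation strength, in both the imbalanced and the balanced case, and the net number of edge modes is multiplied in the same way. For $N$-band models with hopping between adjacent cells, we prove that a real gap has $|C|\le N(N-1)^2$, and we reach $N^3/54-O(N^2)$ with Hermitian hopping and on-site loss. Hermitian models obey $|C|\le (N-1)(3N-2)/2$. The largest Chern number of a dissipative model is therefore of order $N^3$, one power of $N$ above the Hermitian limit.

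## I. Introduction

The Chern number of a spectral gap fixes the Hall response and the net number of chiral edge modes [1,2], so there is lasting interest in making it large. One route is to lengthen the hopping. Another is to add orbitals, as in multilayer models whose Chern number equals the number of layers [3]. Among lattices with few bands, the dice lattice supports Chern numbers above one [4], and band Chern numbers up to 7 were recently found numerically in a six-band Haldane model [5].

In open systems the Hamiltonian is non-Hermitian, and a Chern number can be assigned to a gap in the real part of the spectrum [6,7]. Cheng and Gao [8] studied a three-band dice model with on-site gain and loss. They found numerically that its two real gaps keep the Chern numbers $1$ and $-2$ under weak dissipation, so that the middle band has $C=-3$. Later work examined exceptional points on the dice lattice [9] and a phase with $C=1$ induced by non-Hermitian terms [10]. Since a Hamiltonian with a real gap can be deformed into a Hermitian one [7], dissipation might seem unable to produce new values of $C$. That deformation, however, does not preserve the hopping range.

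The hopping range is known to limit the Chern number [11]. Arriagada Cortés and Juričić [12] recently obtained sharp limits for a Hermitian two-band family and left the multiband case open. Other bounds cover many bands and non-Hermitian systems, but they diverge as the gap closes [13].

In this paper we ask whether dissipation can enlarge the Chern number of a dice model, and by how much. Let $C_{\max}(N)$ be the largest $|C|$ of a real gap among $N$-band models with hopping between adjacent cells, and let $C^{\rm H}_{\max}(N)$ be the same quantity for Hermitian models. We prove

$$
\frac{N^3}{54}-O(N^2)\le C_{\max}(N)\le N(N-1)^2,\qquad C^{\rm H}_{\max}(N)\le\frac{(N-1)(3N-2)}{2}. \tag{1}
$$

The main new result is the cubic growth produced by on-site loss. The upper bounds show that its exponent is optimal and that dissipation is necessary for it.

Section II introduces the models. Section III expresses the Chern number as a count of dark states and locates a gap of the dice model analytically. Section IV contains the constructions and the bounds, and Sec. V summarizes them.

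## II. Model and Hamiltonian

The unit cells of the dice lattice form a triangular lattice. We consider Bloch Hamiltonians with $N\ge2$ orbitals per cell,

$$
H(\mathbf k)=\sum_{\mu\in\mathcal P}H_\mu z^\mu,\qquad \mathcal P=\{0,\pm(1,0),\pm(0,1),\pm(1,-1)\}, \tag{2}
$$

where $z^\mu=e^{i(\mu_1k_1+\mu_2k_2)}$ and the $H_\mu$ are arbitrary complex matrices. This class contains every dice model with first- and second-neighbor hopping and any number of orbitals per site.

The model of Ref. [8] has one orbital on each of the sublattices R, B and G. With hopping phase $\pi/2$, and up to an additive constant, it reads

$$
h(\mathbf k)=\begin{pmatrix} d& tf& t_1f^*\\ tf^*&-d& t_1f\\ t_1f& t_1f^*&\zeta\end{pmatrix},\qquad f=\sum_{s=1}^3e^{-i\mathbf k\cdot\mathbf r_s},\qquad d=-2t_2\sum_{s=1}^3\sin\mathbf k\cdot\boldsymbol\delta_s . \tag{3}
$$

The bond vectors $\mathbf r_s$ sum to zero, and $\boldsymbol\delta_1=\mathbf r_2-\mathbf r_3$, cyclically. A diagonal gauge transformation brings Eq. (3) to the form (2). Because R and B have equal dissipation, the only non-Hermitian parameter left is the imaginary part of the potential $\zeta$ on G.

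We now keep all these hoppings and attach $m$ side sites to every lattice site. With energies measured from a point in the gap of $h$, the Hamiltonian is

$$
H=h\otimes|0\rangle\langle0|+1\otimes D,\qquad D=\sum_{j=1}^m\Big[g_j\big(|0\rangle\langle j|+|j\rangle\langle0|\big)-i\Gamma_j|j\rangle\langle j|\Big]. \tag{4}
$$

Here $|0\rangle$ labels the original site. The couplings $g_j$ are real and nonzero, and the rates $\Gamma_j$ are real and distinct. Side sites do not couple to one another. The dissipation is purely lossy, and so imbalanced, when all $\Gamma_j>0$. It is balanced when $\sum_j\Gamma_j=0$.

## III. Chern numbers

We say that $H$ has a *real gap* if no $H(\mathbf k)$ has an eigenvalue with $\operatorname{Re}E=0$. The generalized eigenvectors with $\operatorname{Re}E<0$ and $\operatorname{Re}E>0$ then form bundles $V_-$ and $V_+$. If $P_\pm$ are their spectral projectors, the Chern number of the gap is

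$$
C(H)=\frac{i}{2\pi}\int_{\rm BZ}\operatorname{tr}P_-[\partial_1P_-,\partial_2P_-]\,d^2k . \tag{5}
$$

For separated bands this is the sum of the biorthogonal Chern numbers below the gap [6], the quantity called a Chern marker in Ref. [8]. The bundle $V_+$ has Chern number $-C$.

### A. Counting dark states

Call an eigenvector *dark* if its last component vanishes. Let $\Phi(\mathbf k,E)$ consist of the first $N-1$ columns of $H(\mathbf k)-E$. Dark states are the solutions of

$$
\Phi(\mathbf k,E)\,v=0,\qquad (\mathbf k,E,v)\in T^2\times\mathbb C\times\mathbb{CP}^{N-2}. \tag{6}
$$

These are $2N$ real equations in $2N$ real unknowns. At a nondegenerate solution let $\nu=\pm1$ be the sign of their Jacobian. The following lemma is a multiband form of Kohmoto's vortex formula [14].

**Lemma.** If $H$ has a real gap, then

$$
2|C|=\Big|\sum\nu\,\operatorname{sgn}\operatorname{Re}E\Big|. \tag{7}
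$$

The sum may be taken over the solutions of any sufficiently small perturbation of Eq. (6) whose solutions are nondegenerate. We allow perturbations of $\Phi$ that are affine in $E$ and $E^*$.

*Proof.* For large $|E|$ the term $-Ev$ dominates, so the solutions stay in a compact set. None has $\operatorname{Re}E=0$. The signed count in each half plane is thus a topological degree, unchanged by small perturbations, and it suffices to treat a generic $H$.

Matrices with a dark state form an irreducible complex hypersurface. Outside a subset of real codimension at least four, the dark state is unique and its eigenvalue is simple. After a small change of $H_0$, the family $H(\mathbf k)$ avoids that subset and crosses the hypersurface transversally.

Let $p$ be the rank of $V_-$, and define $O:V_-\to\mathbb C^p$ by

$$
O\psi=\big(\psi_N,(H\psi)_N,\dots,(H^{p-1}\psi)_N\big).
$$

By the Cayley–Hamilton theorem, $\ker O$ is invariant under $H$. Hence $\det O$ vanishes exactly where $V_-$ contains a dark state.

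Near such a point write $V_-=\mathbb C\psi\oplus V'$, where $\psi(\mathbf k)$ continues the dark eigenvector and $V'$ is invariant. The Vandermonde identity gives $\det O=\pm\psi_N\det(E-H|_{V'})\det O'$, with $O'$ the analogous map on $V'$. The last two factors are nonzero, so $\det O$ has the winding number of $\psi_N(\mathbf k)$.

The eigenvalue equation is holomorphic in $(E,\psi)$. Eliminating these variables therefore multiplies the real Jacobian by a positive number, and the winding number equals $\nu$ up to a fixed orientation. Since $\det O$ is a section of $(\det V_-)^*$, its winding numbers add up to $-C$. The same argument for $V_+$ gives $+C$, and Eq. (7) follows. ∎

### B. A gap of the dice model

We set $t=1$, $t_2>0$ and $\rho=|f|^2$, and first take $\zeta$ real. The numbers $e^{-i\mathbf k\cdot\mathbf r_s}$ are the roots of $x^3-fx^2+f^*x-1$, and its discriminant gives

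$$
d^2=t_2^2\,(27-18\rho-\rho^2+8\operatorname{Re}f^3).
$$

It follows that $\operatorname{Re}f^3\ge-\rho$. For $\rho\le1$ this is immediate, and for $\rho\ge1$ it follows from $d^2\ge0$. In turn, $d^2\ge27t_2^2(1-\rho)_+$, where $x_+=\max(x,0)$. For $E>\max(1,\zeta)$ we obtain

$$
\begin{aligned}
\det(E-h)&=(E-\zeta)(E^2-d^2-\rho)-2t_1^2(E\rho+\operatorname{Re}f^3)\\
&\le(E-\zeta)\big[E^2-27t_2^2(1-\rho)_+-\rho\big]-2t_1^2(E-1)\rho .
\end{aligned}
$$

The last expression is linear in $\rho$ on $[0,1]$ and decreasing beyond it. Checking $\rho=0$ and $\rho=1$ shows that $E$ lies in a gap whenever

$$
\max(1,\zeta)<E<3\sqrt3\,t_2,\qquad (E-\zeta)(E+1)<2t_1^2. \tag{8}
$$

At the two zeros of $f$ the levels are $\zeta$ and $\pm3\sqrt3t_2$, so exactly one band lies above this gap.

A dark state with $f\ne0$ is proportional to $(f^*,-f,0)$ and has energy $-\operatorname{Re}f^3/\rho\le1$. The top band is therefore dark only at the two zeros of $f$. It lies on R at one of them, where $\psi_{\rm G}\propto f$ to leading order, and on B at the other, where $\psi_{\rm G}\propto f^*$. Since $f$ winds oppositely at its two zeros, the contributions add and $|C|=2$. We orient the zone so that $C=-2$, as in Ref. [8].

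That work uses $t_1=0.5$, $t_2=0.526$ and $1.2\le\operatorname{Re}\zeta\le2$. For these values the window (8) has width above $0.15$. Up to a uniform imaginary shift, $\operatorname{Im}\zeta$ is a perturbation of norm $|\operatorname{Im}\zeta|/2$. The real gap at the center of the window thus persists at least for $|\operatorname{Im}\zeta|<0.15$.

## IV. Results and Discussions

### A. Dissipation on side sites

**Theorem 1.** Let $h$ be any Bloch Hamiltonian with a real gap, Hermitian or not. For all nonzero $g_j$ and all distinct $\Gamma_j$, the Hamiltonian (4) has a real gap, and

$$
C(H)=(1-m)\,C(h). \tag{9}
$$

*Proof.* Triangularizing $h$ shows that the spectrum of $H$ is the union, over the eigenvalues $\varepsilon$ of $h$, of the spectra of $K(\varepsilon)=\varepsilon|0\rangle\langle0|+D$. Its characteristic polynomial is

$$
(E-\varepsilon)\prod_j(E+i\Gamma_j)-\sum_jg_j^2\prod_{l\ne j}(E+i\Gamma_l).
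$$

This does not vanish at $E=-i\Gamma_j$, because $g_j\neq0$ and the rates are distinct. The $m+1$ eigenvalues are therefore the solutions of

$$
\varepsilon=E-\sum_j\frac{g_j^2}{E+i\Gamma_j}. \tag{10}
$$

For imaginary $E$ the right side is imaginary. Hence $\operatorname{Re}\varepsilon\ne0$ implies $\operatorname{Re}E\ne0$, and $H$ has a real gap.

The number of roots with $\operatorname{Re}E<0$ is then constant as $\varepsilon$ ranges over either open half plane. For large real $\varepsilon$ the roots are

$$
E\simeq\varepsilon,\qquad E\simeq-i\Gamma_j-g_j^2/\varepsilon\quad(j=1,\dots,m).
$$

So this number is $1$ for $\operatorname{Re}\varepsilon<0$ and $m$ for $\operatorname{Re}\varepsilon>0$.

Now interpolate linearly from $h$ to $P_+-P_-$, built from its own projectors. The real gap of $h$ stays open, and hence so does that of $H$. At the end point, $H=P_-\otimes K(-1)+P_+\otimes K(1)$. Its lower bundle consists of one copy of $V_-(h)$ and $m$ copies of $V_+(h)$, which gives Eq. (9). ∎

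For the gap found in Sec. III B we obtain

$$
C=2(m-1). \tag{11}
$$

The dice model thus acquires arbitrarily large Chern numbers without any new hopping between cells, and the side-site dissipation may be arbitrarily weak or strong.

The mechanism involves flat bands. With equal rates, $m-1$ combinations of side sites decouple at every lattice site and form flat bands on the line $\operatorname{Re}E=0$. Distinct rates mix them with the coupled combination and move them off that line, each carrying a Chern number. For $m=1$, Eq. (9) reduces to the inverted topological proximity effect [15,16], in which the total Chern number cancels. The root count above is an instance of the inertia theorems for matrices [17].

No Hermitian side structure can imitate Eq. (11). Attach an arbitrary Hermitian cluster to each cell of a Hermitian dice model, and suppose the result is gapped. After a small perturbation the cluster block is invertible. A block-triangular congruence, which can be deformed to the identity, then separates this constant block from a three-band model with modified on-site terms. Theorem 4 below gives $|C|\le7$, whatever the size of the cluster. Equation (11) exceeds this at $m=5$.

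The bulk-edge correspondence is inherited exactly. Equation (10) does not use translation invariance, so it also holds on strips, on finite samples, and with disorder in $h$. An eigenvector $\psi$ of $h$ gives the eigenvectors

$$
\psi\otimes\Big(|0\rangle+\sum_j\frac{g_j}{E+i\Gamma_j}|j\rangle\Big),
$$

which have the same spatial profile. The side sites therefore add no skin effect. When an edge branch $\varepsilon(k_x)$ crosses the gap upward, the number of its descendants with $\operatorname{Re}E>0$ changes from $m$ to $1$. The net flow of edge modes through the gap is thus multiplied by $1-m$. It matches $C(H)$ whenever the flow for $h$ matches $C(h)$, as it does for Hermitian $h$ [2].

### B. Cubic growth

Side sites are needed on only a few orbitals. The others can be used to stretch the hopping, by the familiar elimination of off-resonant intermediate sites.

**Theorem 2.** Let $h=h_0+\sum_\mu(T_\mu z^\mu+\text{H.c.})$ be a gapped Hermitian $r$-band model, where $\mu$ runs over $(1,0)$, $(0,1)$ and $(1,-1)$. Suppose $T_\mu=X_\mu Y_\mu^\dagger$ with $r\times q_\mu$ matrices $X_\mu,Y_\mu$. For every $m\ge1$ and odd $n\ge3$ there is a model of the form (2), with Hermitian hopping, on-site loss and a real gap, such that

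$$
N=r(m+1)+(n-1)\sum_\mu q_\mu,\qquad C=n^2(1-m)\,C(h). \tag{12}
$$

*Proof.* For each $\mu$ add $n-1$ groups of $q_\mu$ orbitals, with Hermitian block $A$ given by $A_{l,l+1}=z^\mu$ and $A_{l+1,l}=z^{-\mu}$. The periodic unitary $\operatorname{diag}(z^{-l\mu})$ relates $A$ to the constant adjacency matrix of a path with an even number of vertices. So $A$ is invertible and has trivial spectral bundles, and

$$
(A^{-1})_{11}=(A^{-1})_{n-1,n-1}=0,\qquad (A^{-1})_{1,n-1}=s\,z^{(n-2)\mu},\qquad s=(-1)^{(n-3)/2}.
$$

Couple the original orbitals to the two ends by $W_1=X_\mu z^\mu$ and $W_{n-1}=-sY_\mu z^{-\mu}$. Then $-WA^{-1}W^\dagger=T_\mu z^{n\mu}+\text{H.c.}$ Collect all directions into $A$ and $W$, attach lossy side sites to the $r$ original orbitals, and set

$$
H=\begin{pmatrix}H_{\rm s}&\sqrt\Lambda\,W\\ \sqrt\Lambda\,W^\dagger&\Lambda A\end{pmatrix},\qquad H_{\rm s}=h_0\otimes|0\rangle\langle0|+1\otimes D .
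$$

The graph of $\Lambda^{-1/2}Q$ is invariant under $H$ if $W^\dagger+AQ=\Lambda^{-1}Q(H_{\rm s}+WQ)$. For large $\Lambda$, the implicit function theorem gives a smooth periodic solution $Q=-A^{-1}W^\dagger+O(\Lambda^{-1})$. Hence $H$ is similar to a block-triangular matrix with diagonal blocks

$$
H_{\rm s}-WA^{-1}W^\dagger+O(\Lambda^{-1})\qquad\text{and}\qquad \Lambda A+O(1),
$$

uniformly in $\mathbf k$.

For large $\Lambda$, the second block has a real gap and zero Chern number. The first is a small perturbation of Eq. (4) with $h(\mathbf k)$ replaced by $h(n\mathbf k)$. The map $\mathbf k\mapsto n\mathbf k$ has degree $n^2$, so Theorem 1 gives Eq. (12). ∎

For the dice model we take $X_\mu=T_\mu$ and $Y_\mu=1$. All added bonds then join first or second neighbors, and

$$
N=3m+9n-6,\qquad C=2n^2(m-1),
$$

which is cubic in $N$ when $m$ and $n$ are comparable.

A better constant comes from the model $\sigma_x\sin k_1+\sigma_y\sin k_2+\sigma_z(1-\cos k_1-\cos k_2)$ of Ref. [18], placed on one sublattice. It has $|C|=1$ and two hopping matrices of rank one, so

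$$
N=2(m+n),\qquad |C|=n^2(m-1).
$$

Choose $n$ as the odd integer nearest to $N/3$, and add a decoupled orbital if $N$ is odd. This proves the lower bound in Eq. (1). Already $n=27$ and $m=16$ give $|C|=10935$ at $N=86$, where the Hermitian bound is $10880$.

### C. Upper bound for arbitrary dissipation

**Theorem 3.** Every Hamiltonian (2) with a real gap satisfies $|C|\le N(N-1)^2$.

We write the count (7) as the signature of a Hermitian form and find a large subspace on which that form vanishes. This method goes back to Petrovskii and Oleinik, Arnold, and Khovanskii [19], and Ref. [12] applies it to two Hermitian bands. Here the dark states take the place of the Dirac points of that work.

*Complexification.* We let $z$ be complex and replace $E^*$ by an independent variable $E'$. Let $S_j$ be spanned by the monomials $z^\mu E^aE'^b$ with $a+b\le j$ and $\mu$ a lattice point of the hexagon $(j-a-b)\operatorname{conv}\mathcal P$. The graded ring $S=\bigoplus_jS_j$ has dimension five. It is a normal semigroup ring, and so is Cohen–Macaulay by Hochster's theorem [20]. Counting lattice points gives

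$$
\sum_j\dim S_j\,x^j=\frac{1+4x+x^2}{(1-x)^5},\qquad \dim S_j=\frac{(j+1)^2(j+2)^2}{4}. \tag{13}
$$

A tilde will denote conjugation of coefficients together with $z\to z^{-1}$ and $E\leftrightarrow E'$. The complexification of Eq. (6) is

$$
\Phi v=0,\qquad \tilde\Phi u=0,\qquad v,u\in\mathbb{CP}^{N-2}. \tag{14}
$$

Its solution set $Z$ carries the involution $\sigma(z,E,E',v,u)=(1/z^*,E'^*,E^*,u^*,v^*)$. The fixed points are the solutions of Eq. (6).

To compactify, take the smooth toric surface of the hexagon. Its anticanonical bundle $L$ has the sections $z^\mu$, $\mu\in\mathcal P$. Regard $(E,E')$ as fiber coordinates on $L\oplus L$, and complete each fiber to $\mathbb{CP}^2$. On the resulting fourfold $Y_0$, the space $S_1$ generates a line bundle $\mathcal L$ without base points, and the canonical bundle is $\mathcal L^{-3}$. Equation (14) lives on the smooth compact variety $Y=Y_0\times\mathbb{CP}^{N-2}\times\mathbb{CP}^{N-2}$ of dimension $2N$.

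By the Lemma, we may perturb $\Phi$ among all $N\times(N-1)$ matrices with entries in $S_1$. The pairs $(\Phi,\tilde\Phi)$ form a real form of the space of all pairs of such matrices, so an arbitrarily small perturbation is generic in the algebraic sense. Bertini's theorem then lets us assume the following.

- The set $Z$ is finite and all solutions are nondegenerate.
- It lies in the chart where $z\in(\mathbb C^*)^2$, $E$ and $E'$ are finite, and $v_1=u_1=1$. Moreover, $w=(E+E')/2$ is nonzero on it.
- Both matrices have one-dimensional kernels on $Z$. Their maximal minors define the image of $Z$ in $\operatorname{Proj}S$ as a reduced scheme.

For the last point, note that rank loss has codimension two for each matrix, and double rank loss has codimension six. The singular line of $\operatorname{Proj}S$ is also avoided generically.

*The signature.* Let $J$ be the Jacobian of the real system (6), continued analytically. Then $J(\sigma p)=J(p)^*$, and $\operatorname{sgn}J=\nu$ at the fixed points. On functions $a,b:Z\to\mathbb C$, define

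$$
B(a,b)=\sum_{p\in Z}\frac{w(p)\,a(p)\,b(\sigma p)^*}{J(p)} . \tag{15}
$$

This form is Hermitian and nondegenerate. A pair $p\ne\sigma p$ contributes one eigenvalue of each sign, and a fixed point contributes the sign $\nu\operatorname{sgn}\operatorname{Re}E$. By Eq. (7), the signature has modulus $2|C|$.

If $B$ vanishes on a subspace $U$, it has at least $\dim U$ eigenvalues of each sign. Therefore

$$
2|C|\le |Z|-2\dim U. \tag{16}
$$

*The subspace.* The global residue theorem [21] applies to a top-degree meromorphic form on $Y$ whose polar divisor is bounded by the sum of $2N$ divisors meeting in finitely many points. It states that the residues at these points sum to zero.

The product of the equations (14) is a section of $\mathcal L^{2N}\otimes\mathcal O(N,N)$, while $K_Y=\mathcal L^{-3}\otimes\mathcal O(1-N,1-N)$. We thus obtain the Euler–Jacobi relation

$$
\sum_{p\in Z}\frac{G(p)}{J(p)}=0 \tag{17}
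$$

for every $G$ that is bilinear in $v$ and $u$ with coefficients in $S_{2N-3}$.

Let $U$ consist of the restrictions to $Z$ of the functions $\sum_is_iv_i$ with $s_i\in S_{N-2}$. For $a,b\in U$, the numerator in Eq. (15) has the form required in Eq. (17). Hence $B$ vanishes on $U$.

*The dimensions.* Let $I$ and $\tilde I$ be the ideals of maximal minors of $\Phi$ and $\tilde\Phi$. Consider the two Hilbert–Burch complexes

$$
0\to S(-N)\to S(-1)^N\xrightarrow{\ \Phi^T\ }S^{N-1},\qquad 0\to S(-N)^{N-1}\xrightarrow{\ \tilde\Phi\ }S(1-N)^N\to S .
$$

In each, the unlabelled map consists of the signed maximal minors. A complex is split exact wherever its matrix has full rank. The homology of their tensor product is therefore supported on the zero set of $I+\tilde I$, an ideal of grade four.

By the acyclicity lemma, a free complex of length four whose homology is supported in grade at least four is a resolution [20]. The tensor product thus resolves

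$$
M=\operatorname{coker}\Phi^T\otimes S/\tilde I .
$$

The Auslander–Buchsbaum formula gives $\operatorname{depth}M\ge5-4=1$, so each $M_j$ embeds in the sections of the associated sheaf. That sheaf has one-dimensional stalks at the points of $Z$, and the embedding is the evaluation $s\mapsto\sum_is_iv_i$. Consequently, $\dim U=\dim M_{N-2}$, and $|Z|=\dim M_j$ for large $j$.

The resolution gives the Hilbert series

$$
\frac{(N-1-Nx+x^N)\,\big(1-Nx^{N-1}+(N-1)x^N\big)\,(1+4x+x^2)}{(1-x)^5}.
$$

Each of the first two factors is $(1-x)^2$ times a polynomial equal to $N(N-1)/2$ at $x=1$. With Eq. (13), we find

$$
|Z|=\tfrac32N^2(N-1)^2,
$$

$$
\dim U=(N-1)\dim S_{N-2}-N\dim S_{N-3}=\tfrac14N(N-1)^2(3N-4).
$$

The quartic terms cancel in Eq. (16), leaving $2|C|\le2N(N-1)^2$. ∎

### D. Upper bound for dissipation on one sublattice

We finally show that the dissipation pattern of Ref. [8] cannot produce cubic growth, however strong it is.

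**Theorem 4.** Suppose that $H$ in Eq. (2) is Hermitian, apart from a uniform imaginary shift and an imaginary potential on one orbital. If $H$ has a real gap, then $|C|\le(N-1)(3N-2)/2$.

*Proof.* Remove the uniform shift and place the dissipative orbital last. The matrix $\Phi$ does not contain $H_{NN}$, so we may compute the count (7) with the Hermitian part of $H$. We perturb only within Hermitian models. Equation (14) becomes

$$
(H-E)\hat v=0,\qquad (H^T-E')\hat u=0,
$$

where a hat appends a zero component. There are no solutions with $(E,E')$ at infinity.

At any other point of $Y$, these are linear conditions of rank $2N-1$ on the coefficients of $H$. They are consistent exactly when

$$
(E-E')\,(u\cdot v)=0 .
$$

The set of pairs (coefficients, solution) is thus an affine bundle over this hypersurface, and it has the same dimension as the coefficient space. The equations cut it out transversally wherever only one of the two factors vanishes.

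Hermitian models are a real form of the coefficient space. For a generic one, $Z$ is therefore finite and nondegenerate, it lies in the chart used above, and $w\neq0$ on it. Exactly one factor vanishes at each solution.

Let $Z_0\subset Z$ be the part with $E=E'$. It contains all real solutions, since there $u\cdot v=\|v\|^2>0$. Define $B$ on $Z_0$ by Eq. (15), with $w$ replaced by $w\,(u\cdot v)$. Its signature again has modulus $2|C|$.

Put $S'=S/(E-E')$, so that $\dim S'_j=(j+1)^3$, and let $U$ be the restriction of $S'_{N-2}$ to $Z_0$. The factor $u\cdot v$ vanishes on $Z\setminus Z_0$. Equation (17) therefore shows that $B$ vanishes on $U$.

It remains to find $|Z_0|$ and $\dim U$. Write

$$
H-E=\begin{pmatrix}A&c\\ b^T&*\end{pmatrix},\qquad \Theta=\begin{pmatrix}0&A&c\\-A^T&0&b\\-c^T&-b^T&0\end{pmatrix},
$$

where $A$ has size $N-1$ and the skew matrix $\Theta$ has size $2N-1$. Generically $\dim\ker A\le1$ throughout the threefold $\operatorname{Proj}S'$, because the contrary has codimension four.

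The kernel vectors of $\Theta$ with last component zero are the $(u,v,0)$ with $Av=0$, $A^Tu=0$ and $b\cdot v+c\cdot u=0$. Since $\Theta$ has odd size, it has corank at least three exactly when these vectors span two dimensions. This means that $A$ is singular and $b\cdot v=c\cdot u=0$ for its null vectors, which describes $Z_0$.

Near such a point, eliminating the invertible part of $A$ reduces $\Theta$ to a $3\times3$ skew matrix. Its three entries are independent functions of $(A,b,c)$. For a generic model, the submaximal Pfaffians of $\Theta$ thus define $Z_0$ as a reduced scheme, and their ideal has grade three.

The Buchsbaum–Eisenbud theorem [22] states that the quotient by such an ideal has the resolution

$$
0\to S'(1-2N)\to S'(-N)^{2N-1}\to S'(1-N)^{2N-1}\to S' .
$$

The quotient has depth one, so it embeds degree by degree in the functions on $Z_0$. The ideal starts in degree $N-1$, and hence $\dim U=\dim S'_{N-2}=(N-1)^3$. The resolution also gives

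$$
|Z_0|=6\lim_{x\to1}\frac{1-(2N-1)x^{N-1}+(2N-1)x^N-x^{2N-1}}{(1-x)^3}=N(N-1)(2N-1).
$$

As in Eq. (16), $2|C|\le|Z_0|-2\dim U=(N-1)(3N-2)$. ∎

For three bands, Theorem 4 limits every real gap to $|C|\le7$ under the dissipation of Ref. [8], for any choice of Hermitian first- and second-neighbor hoppings. With arbitrary non-Hermitian terms, Theorem 3 gives $|C|\le12$.

## V. Summary

We have shown that dissipation generates large Chern numbers in dice models. Side sites with distinct loss rates multiply the Chern number of a real gap, and the net number of edge modes, by $1-m$ at every dissipation strength. Combined with stretched hopping, they give Chern numbers of order $N^3$ with $N$ bands and on-site loss alone. This order is optimal. Hermitian models, and models with one dissipative orbital, are limited to order $N^2$.

These results concern the total Chern number of a gap rather than that of a single band. The gaps are open at every finite $N$, but we do not bound their width uniformly in $N$. The best constant in the cubic law, which lies asymptotically between $1/54$ and $1$, remains open. So does the question of whether dissipation can exceed the Hermitian maximum with only three bands.

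## References

[1] D. J. Thouless, M. Kohmoto, M. P. Nightingale, and M. den Nijs, Phys. Rev. Lett. **49**, 405 (1982).

[2] Y. Hatsugai, Phys. Rev. Lett. **71**, 3697 (1993).

[3] M. Trescher and E. J. Bergholtz, Phys. Rev. B **86**, 241111(R) (2012); S. Yang, Z.-C. Gu, K. Sun, and S. Das Sarma, Phys. Rev. B **86**, 241112(R) (2012).

[4] T. Andrijauskas *et al.*, Phys. Rev. A **92**, 033617 (2015).

[5] A. Al-kharusi, A. Principi, and N. R. Walet, arXiv:2608.25875.

[6] H. Shen, B. Zhen, and L. Fu, Phys. Rev. Lett. **120**, 146402 (2018).

[7] K. Kawabata, K. Shiozaki, M. Ueda, and M. Sato, Phys. Rev. X **9**, 041015 (2019).

[8] S. Cheng and Gao Xianlong, *Large Chern numbers in a dissipative dice model*, arXiv:2009.05763.

[9] R. Sarkar, A. Bandyopadhyay, and A. Narayan, arXiv:2207.14612.

[10] W. Zhu *et al.*, arXiv:2610.09413.

[11] M. Udagawa and E. J. Bergholtz, J. Stat. Mech. (2014) P10012.

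[12] C. Arriagada Cortés and V. Juričić, arXiv:2609.31437.

[13] F. R. Prudêncio, I. Souza, and M. G. Silveirinha, arXiv:2606.21175.

[14] M. Kohmoto, Ann. Phys. (N.Y.) **160**, 343 (1985).

[15] T. H. Hsieh, H. Ishizuka, L. Balents, and T. L. Hughes, Phys. Rev. Lett. **116**, 086802 (2016).

[16] F. Roccati *et al.*, arXiv:2303.00762.

[17] A. Ostrowski and H. Schneider, J. Math. Anal. Appl. **4**, 72 (1962); H. K. Wimmer, Linear Algebra Appl. **8**, 337 (1974).

[18] X.-L. Qi, Y.-S. Wu, and S.-C. Zhang, Phys. Rev. B **74**, 085308 (2006).

[19] A. G. Khovanskii, *Index of a polynomial vector field*, Funct. Anal. Appl. **13**, 38 (1979), and references therein.

[20] W. Bruns and J. Herzog, *Cohen–Macaulay Rings* (Cambridge University Press, 1998), Secs. 1.3, 1.4 and 6.3.

[21] P. Griffiths and J. Harris, *Principles of Algebraic Geometry* (Wiley, 1978), Chap. 5.

[22] D. A. Buchsbaum and D. Eisenbud, Amer. J. Math. **99**, 447 (1977).
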